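\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\DeclareRobustCommand{\circled}[1]{\textcircled{\scriptsize #1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LIN}{\mathrm{LIN}}

\title{Optimal Menus of Contracts with Three Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a principal can approximate, in polynomial time, her optimal menu of deterministic contracts for an agent with a hidden action and a hidden type. The problem is known to be easy with two outcomes and hard to approximate within any constant with four. We settle the case of three outcomes and determine its approximation ratio up to a factor $T^{\varepsilon}$. With $T$ types and $n\geq 3$ non-null actions per type, approximation within $nT^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$, while a linear contract always achieves the factor $nT$. Nearly tight hardness also holds with three outcomes when the type is a single cost parameter and when limited liability is dropped. The proofs replace a menu by a concave function of one moment and use the ranges of its contracts as independent switches. The same construction shows that the worst-case gain from randomizing contracts is of order $nT$.
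\end{abstract}

\section{Introduction}
This paper asks how well a principal (she) can design a menu of contracts in polynomial time when the agent (he) takes a hidden action and privately knows his technology. The answer depends on the number of outcomes on which payments can be conditioned. \citet{CMG23} give an exact polynomial-time algorithm for two outcomes. For four outcomes, they show that no constant approximation is possible unless $\mathrm{P}=\mathrm{NP}$.

These results leave two questions open. The first is the complexity of the problem with three outcomes, for which, to our knowledge, even NP-hardness of exact optimization was unknown. The second is the best approximation ratio for any larger number of outcomes. With $T$ types and $n$ non-null actions per type, a linear contract guarantees the factor $nT$, far above the factors that had been ruled out. We answer both questions.

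Our approach has a parallel in \citet{Liu25}, who studies screening under flexible moral hazard. That paper evaluates a joint deviation in report and action through a concave function of a single moment. It also treats the \textit{range} of a contract as an instrument separate from its \textit{power}: a contract with a narrow range serves one type while offering little to the others. It observes that the instrument is unavailable with binary output. We borrow the terms power and range for finite technologies and show that a third outcome already supplies arbitrarily many such instruments. Each narrow-range contract switches one family of actions from unaffordable to almost free, without affecting the other families (Lemma~\ref{lem:range}).

Our main result is that, with three outcomes and any $n\geq3$, the optimal menu is NP-hard to approximate within $nT^{1-\varepsilon}$ (Theorem~\ref{thm:main}). Hence, for three or more outcomes, no efficient algorithm improves on the guarantee of linear contracts by a factor $T^{\varepsilon}$, unless $\mathrm{P}=\mathrm{NP}$.

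We next show that the hardness needs neither multidimensional types nor limited liability. When the type only scales the cost of effort, the three-outcome problem is hard to approximate within $\max\{n,T\}^{1-\varepsilon}$, whether or not payments may be negative (Theorem~\ref{thm:sp}). The exponent is again optimal. A separate, simpler reduction rules out an additive FPTAS with three outcomes (Proposition~\ref{prop:add}).

Finally, we apply the construction to two related questions. Menus of randomized contracts can earn $\Omega(nT)$ times as much as menus of deterministic contracts, which is tight (Proposition~\ref{prop:rand}). With unrestricted outcomes, neither unlimited liability nor a full-rank technology makes the single-parameter problem tractable on its own (Proposition~\ref{prop:rank}). This answers the computational part of a question of \citet{CCLXZ25}.

\medskip
\noindent\textbf{Related Literature}: The computational study of contracts with hidden types begins with \citet{GSW21}, \citet{CMG21} and \citet{ADT21}. \citet{GSW21} prove that the optimal menu is APX-hard. \citet{CMG21} prove that the optimal \textit{single} contract is hard to approximate within $T^{1-\varepsilon}$. That result needs a growing number of outcomes, since the single-contract problem is polynomial when this number is fixed. \citet{GM22} give conditions, covering binary output, under which a single contract is an optimal menu.

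The closest work is \citet{CMG23}. Besides the results above, it gives an additive PTAS for a fixed number of outcomes and excludes an additive FPTAS for four. Its reduction places actions on a circular arc, and the number of actions grows with the desired hardness factor. In our reduction, a profitable contract necessarily loses money on other types. Gains and losses cancel on negative instances, so three non-null actions already give a nearly linear factor in $T$. For single-parameter types, \citet{CCLXZ25} transfer the constant-factor hardness of menus at the price of a fifth outcome.

Several components of our construction are borrowed. The geometric ladders of actions go back to \citet{DRT19} and also appear in \citet{CMG23}. \citet{GSWZ23} use a very likely unproductive type to suppress payments for failure, and an extra contract to draw a loss-making type away from a profitable one. They also obtain the previous bound on the gain from randomization, which is $\Omega(T)$ with $O(T)$ actions. The exponential rescaling that makes types one-dimensional follows \citet{CCLXZ25}. Proposition~\ref{prop:add} adapts the vertex cover reduction of \citet{GHKKKM05} for envy-free pricing.

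The framework of \citet{Liu25} builds on \citet{GRS24}. In \citet{Liu25}, the concave function is the concavification of one contract, and a range is a set of outputs. Here, the concave function is the envelope of a whole menu, and a range is a set of values of the moment. The representation of a menu by its envelope is familiar from proper scoring rules; see \citet{PW22}.

\medskip
Section~\ref{sec:model} describes the model and the known guarantees. Section~\ref{sec:imp} constructs the narrow-range contracts. Section~\ref{sec:opt} contains the main results, and Section~\ref{sec:add} treats additive approximation. Section~\ref{sec:gen} turns to randomized menus and richer outcome spaces. Section~\ref{sec:con} concludes.

\section{Model}\label{sec:model}
Both parties are risk-neutral. There are three outcomes $x\in\{0,1,2\}$, and outcome $x$ is worth $x$ to the principal. The agent has one of $T$ private types, and type $t$ occurs with probability $f_t$. Every type has a \textit{null action}, which costs nothing and yields outcome $0$. He also has at most $n$ other actions, each with an outcome distribution and a non-negative cost. The \textit{surplus} of an action is its expected output minus its cost. All data are rational numbers written in binary.

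A problem is \textit{single-parameter} if all types have the same actions with the same distributions, and action $a$ costs type $t$ the amount $\theta_t c_a$. Here the $\theta_t$ are distinct positive numbers, and we call $c_a$ the effort of action $a$.

A contract $s=(s(0),s(1),s(2))$ specifies a payment for each outcome. It satisfies \textit{limited liability} (LL) if $s\geq0$. A menu $S$ is a finite non-empty set of contracts. After seeing $S$, the agent chooses a contract and an action to maximize his expected payment minus his cost. He may instead reject the menu, in which case both parties get zero. Ties are broken in the principal's favor. This formulation is equivalent to the usual one with direct incentive-compatible menus.

Let $\OPT$ be the supremum of the principal's expected profit over LL menus, and let $\OPT^{U}$ be the supremum over all menus. In a \textit{randomized menu}, the agent chooses among lotteries over LL contracts and acts after seeing the realized contract. Let $\OPT^{R}$ be the corresponding supremum. An algorithm approximates a benchmark within a factor $\gamma$ if it always returns an admissible menu that earns at least $1/\gamma$ of the benchmark.

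\subsection{Baseline Guarantees}
Let $W$ be the expected first-best surplus, which bounds all three benchmarks. Let $\LIN$ be the profit of the best linear contract $s(x)=\alpha x$ with $\alpha\in[0,1]$. It can be found in polynomial time by checking $\alpha=0$ and the values at which some type changes his action. The following guarantees hold for any number of outcomes.

\begin{lemma}\label{lem:base}
\leavevmode
\begin{enumerate}[label=\circled{\arabic*}]
\item $W\leq nT\cdot\LIN$.
\item In a single-parameter problem, $\OPT^{R}\leq n\cdot\LIN$.
\item Without LL, selling the firm to the agent at the best fixed fee earns at least $W/T$.
\end{enumerate}
\end{lemma}
\begin{proof}In Appendix~\ref{app:model}.\end{proof}

These guarantees are not new. The first is due to \citet{DRT19} and \citet{GSW21}, the second to \citet{ADT21,ADLT23}, and the third is standard. We include proofs because modeling conventions differ across these papers.

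\subsection{Price Schedules}
We describe an action by a triple $(p,y,w)$. The \textit{scale} $p$ is the probability of a positive outcome, and $w$ is the surplus. The \textit{tilt} $y\in[-1,1]$ is defined by
\[
\Pr[x=1]=p\,\frac{1+y}{2},\qquad \Pr[x=2]=p\,\frac{1-y}{2}.
\]
The tilt records one moment: conditional on being positive, output has mean $(3-y)/2$. For a contract $s$, define the affine function
\[
\ell_s(y):=\frac{1+y}{2}\big(1-s(1)\big)+\frac{1-y}{2}\big(2-s(2)\big).
\]
The principal's profit from the action is $p\,\ell_s(y)-(1-p)s(0)$, and the agent's payoff is $w$ minus this profit. Thus, for a given action, the agent picks the contract that minimizes the profit. We can view that minimum as the price he pays for the action.

Given a menu $S$ and a scale $p\in(0,1]$, define the \textit{price schedule} $g_p$ and the largest payment for failure $\beta$ by
\begin{equation}\label{eq:g}
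g_p(y):=\min_{s\in S}\Big[\ell_s(y)+\frac{1-p}{p}\max\{0,-s(0)\}\Big],\qquad
\beta:=\max_{s\in S}\max\{0,s(0)\}.
\end{equation}

\begin{lemma}\label{lem:price}
For every menu, the following statements hold:
\begin{enumerate}[label=\circled{\arabic*}]
\item $g_p(y)$ is concave in $y$ and non-increasing in $p$. Under LL, it does not depend on $p$.
\item If the agent takes an action $(p,y,w)$ with $p>0$ under his best contract for it, the principal's profit lies in $[\,p\,g_p(y)-\beta,\ p\,g_p(y)\,]$.
\item Let $0<y'<y\leq1$ and $\sigma,z\geq0$. If $g_p(-1)\geq-\sigma$ and $g_p(y')\leq z$, then $g_p(y)\leq\sigma y+2z$.
\end{enumerate}
\end{lemma}
\begin{proof}In Appendix~\ref{app:model}.\end{proof}

Statement \circled{2} covers every joint deviation in contract and action. Statement \circled{3} is the source of the principal's losses. If the schedule is close to zero at a small tilt and rises afterwards, it must be negative at tilt $-1$. Actions with that tilt are then subsidized.

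\medskip
\noindent\textbf{Design Elements:} Suppose no contract makes a transfer at outcome $0$. The schedule is then the lower envelope $g=\min_{s\in S}\ell_s$. Any affine function $\ell$ corresponds to the contract
\begin{equation}\label{eq:contract}
s=\big(0,\ 1-\ell(1),\ 2-\ell(-1)\big).
\end{equation}
The slope of $\ell$ determines the \textit{power} $s(2)-s(1)$ of the contract. The \textit{range} of the contract is the set of tilts at which $\ell$ attains the envelope. A contract affects the agent's options only through actions whose tilts lie in its range.

\section{Implementation}\label{sec:imp}
In this section, we show that a menu can change the prices at many tilts independently, and by large factors. Fix integers $\nu\geq1$ and $\Lambda\geq2$. Set $u:=\Lambda^{-2\nu-1}$ and $\ell_0(y):=y$. For $v\in\{1,\dots,\nu\}$, define
\[
\eta_v:=u\Lambda^{2v}\in(0,1),\qquad \ell_v(y):=\tfrac12\big(u\Lambda^{v}+\Lambda^{-v}y\big).
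\]
Let $s_0,\dots,s_\nu$ be the contracts given by \eqref{eq:contract}. In particular, $s_0=(0,0,3)$.

\begin{lemma}\label{lem:range}
The contracts $s_0,\dots,s_\nu$ are non-decreasing and have payments in $[0,3]$. For every $v\in\{1,\dots,\nu\}$:
\begin{enumerate}[label=\circled{\arabic*}]
\item $\ell_v(\eta_v)=u\Lambda^{v}$.
\item $\ell_{v'}(\eta_v)\geq u\Lambda^{v+1}/2$ for all $v'\in\{0,\dots,\nu\}\setminus\{v\}$.
\item $\ell_v(y)\geq u\Lambda/2$ for all $y\geq0$, and $\ell_v(-1)\geq-1/\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\geq1$, we have $|\ell_v|\leq1/\Lambda\leq1/2$ on $[-1,1]$, which gives the first assertion. Statements \circled{1} and \circled{3} follow by substitution. For \circled{2}, we have $\ell_0(\eta_v)=u\Lambda^{2v}\geq u\Lambda^{v+1}$. If $v'\geq1$, then $\ell_{v'}(\eta_v)=u(\Lambda^{v'}+\Lambda^{2v-v'})/2$, and one of the two exponents is at least $v+1$.
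\end{proof}

For $v\geq 1$, the line $\ell_v$ is the tangent to $\sqrt{uy}$ at $\eta_v$. Start from the high-powered contract $s_0$ and add any subset of the others. Adding $s_v$ divides the price at $\eta_v$ by at least $\Lambda/2$. It does not change the price at any other $\eta_{v'}$, at $-1$, or on $[0,u\Lambda/2]$. In this sense its range is narrow, and the principal has $\nu$ independent switches.

\section{Optimal Menus}\label{sec:opt}
\subsection{An Economy Built from a Graph}
Take a graph $H$ with vertices $V=\{1,\dots,\nu\}$ and edges $E$, and an integer $\kappa\in\{2,\dots,\nu\}$. Deciding whether $H$ has an independent set of size $\kappa$ is NP-hard \citep{Karp72}. For integers $J,k\geq1$, set
\[
N:=\nu+|E|+\kappa-1,\qquad B:=16kJN,\qquad \delta:=1/B,\qquad \Lambda:=B^{2kJ+1},
\]
and take $u$, $\eta_v$ and $s_v$ from Section~\ref{sec:imp}.

\medskip
\noindent\textbf{Types:} The types are $t=0,1,\dots,JN$. Types $1,\dots,JN$ form $J$ consecutive \textit{blocks} of size $N$, numbered $j=1,\dots,J$. Each block lists first a \textit{vertex type} for each vertex, then an \textit{edge type} for each edge, and then $\kappa-1$ \textit{idle types}. Define
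\[
\lambda_t:=(B/u)^{\,t-JN-1}\quad(0\leq t\leq JN+1).
\]
The prior is $f_t:=1/(Z\lambda_t)$, where $Z$ is the normalizing constant.

\medskip
\noindent\textbf{Actions:} There are \textit{tracks} $v=0,1,\dots,\nu$. For a type $t$ in block $j$, a \textit{ladder} on track $v$ consists of $k$ actions, called \textit{rungs}. Rung $i\in\{1,\dots,k\}$ has the \textit{threshold}
\begin{equation}\label{eq:tau}
\tau:=\begin{cases}u\Lambda^{v}B^{\,2kj-i+1}&\text{if $t$ is a vertex type},\\ u\Lambda^{v}B^{\,2kj-k-i+1}&\text{if $t$ is an edge type}.\end{cases}
\end{equation}
Its scale, surplus and tilt are
\begin{equation}\label{eq:rung}
p:=\frac{i}{k}\cdot\frac{\lambda_t}{\tau},\qquad w:=\frac{2i}{k}\,\lambda_t,\qquad
y:=\begin{cases}\tau&\text{if }v=0,\\ \eta_v&\text{if }v\geq1.\end{cases}
\end{equation}
The \textit{wasteful action} of type $t$ is $(p,y,w)=(\lambda_t,-1,0)$. Besides the null action, the types have the following actions:
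\begin{itemize}[nosep]
\item The vertex type of $v$ has ladders on tracks $0$ and $v$.
\item The edge type of $\{v,v'\}$ has his wasteful action and ladders on tracks $v$ and $v'$.
\item An idle type has his wasteful action.
\item Type $0$ has no further action.
\end{itemize}
We call this economy $\mathcal M$. Each type has at most $2k+1$ non-null actions.

Every threshold on track $v$ satisfies
\begin{equation}\label{eq:window}
u\Lambda^{v}B\leq\tau\leq u\Lambda^{v+1}/B\leq\delta.
\end{equation}
The cost of an action is $p(3-y)/2-w$, and a rung has $w=2\tau p$. Hence every non-null action of type $t$ satisfies
\begin{equation}\label{eq:scale}
\lambda_t\leq p\leq\lambda_t/u=\delta\lambda_{t+1}<1,\qquad \text{cost}\geq p/2.
\end{equation}
The economy is therefore well defined. It can be written down in time polynomial in $N$, $J$ and $k$.

\medskip
\noindent\textbf{Single-parameter Version:} In the economy $\mathcal M^{sp}$, every type may take every action of $\mathcal M$. An action designed for type $t'$ costs type $t$ exactly $8^{t'-t}$ times its original cost. This is a single-parameter problem with $\theta_t=8^{-t}$. We call the action \textit{foreign} to $t$ if $t'\neq t$, and his \textit{own} otherwise. By \eqref{eq:scale}, a foreign action either costs at least $4p$ (if $t'>t$) or has $p\leq\delta\lambda_t$ (if $t'<t$). Its expected output is at most $2p$, and each $s_v$ pays it at most $3p$. Thus, for type $t$,
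\begin{equation}\label{eq:foreign}
\text{a foreign action has surplus at most }2\delta\lambda_t\text{, and payoff at most }3\delta\lambda_t\text{ under each }s_v.
\end{equation}
For type $0$, both quantities are negative.

\medskip
\noindent\textbf{Normalization:} From now on, we measure the surplus, payoff and profit associated with type $t$ in units of $\lambda_t$. The sum $\Pi$ of these profits over all types is $Z$ times the expected profit. Given a menu, the \textit{relative price} of a rung is $\rho:=g_p(y)/\tau$. When $\beta=0$, rung $i$ gives its owner the payoff $\frac ik(2-\rho)$ and gives the principal the profit $\frac ik\rho$.

\subsection{The Value of the Optimal Menu}
The next two propositions hold in both $\mathcal M$ and $\mathcal M^{sp}$.

\begin{proposition}\label{prop:yes}
If $H$ has an independent set of size $\kappa$, then some LL menu has $\Pi\geq J$.
\end{proposition}
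\begin{proof}In Appendix~\ref{app:opt}.\end{proof}

Offered alone, $s_0$ earns $1$ from each vertex type and loses $1$ on each edge type and idle type. Adding $s_v$ draws the vertex type of $v$ and the incident edge types to track $v$, where they yield almost zero. Let $A$ be the set of vertices whose contracts are not added, and let $e(A)$ be the number of edges inside $A$. A block then yields approximately $|A|-e(A)-(\kappa-1)$. This can be made positive exactly when $H$ has an independent set of size $\kappa$.

\begin{example}\label{ex:edge}
Let $H$ be the single edge $\{1,2\}$, and let $\kappa=2$. A block has two vertex types, one edge type and one idle type, so $N=4$. Under $\{s_0\}$, it yields $1+1-1-1=0$. Adding $s_1$ removes the loss on the edge type, but it also removes the gain from the first vertex type. The total remains close to zero. \hfill$\lhd$
\end{example}

The principal is not confined to the contracts $s_v$. The next result bounds what she can earn from an arbitrary menu.

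\begin{proposition}\label{prop:no}
Suppose $H$ has no independent set of size $\kappa$. Then every menu has $\Pi\leq3N^2$, and every LL menu has $\Pi\leq4N^2/k$.
\end{proposition}
\begin{proof}In Appendix~\ref{app:opt}.\end{proof}

The idea is as follows. Thresholds rise steeply from block to block. Each track $v\geq1$ is therefore unaffordable before some block and almost free after it. On track $0$, the principal can earn in many blocks at once. By concavity, however, earning $\sigma$ there requires a subsidy of about $\sigma$ for every wasteful action, except in one block. In all but $\nu+1$ blocks, the profit is thus at most $\sigma\big(|A|-e(A)-\kappa+1\big)\leq0$, up to a negligible error. Under LL, the ladders limit the remaining blocks as well, because a type who is charged too much steps down one rung.

The bounds in Proposition~\ref{prop:no} do not depend on $J$, while the bound in Proposition~\ref{prop:yes} is linear in $J$. Taking many blocks gives the main result.

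\begin{theorem}\label{thm:main}
Fix $\varepsilon\in(0,1)$ and an integer-valued function $n(\cdot)\geq3$ that is polynomially bounded and computable in polynomial time. On three-outcome problems with $T$ types and at most $n=n(T)$ non-null actions per type, it is NP-hard to approximate $\OPT$ within a factor $nT^{1-\varepsilon}$.
\end{theorem}
\begin{proof}
Take $\mathcal M$ with $J:=(32N^3)^{\lceil1/\varepsilon\rceil}$, so that $T=JN+1\leq2JN$. Take $k:=\lfloor(n-1)/2\rfloor\geq n/4$. The economy has size polynomial in $N$, and $T^{\varepsilon}>32N^3$. The ratio of the bounds in Propositions~\ref{prop:yes} and~\ref{prop:no} is
\[
\frac{Jk}{4N^2}\geq\frac{nT}{32N^3}>nT^{1-\varepsilon}.
\]
An approximation within $nT^{1-\varepsilon}$ would thus return a menu with $\Pi>4N^2/k$ if and only if $H$ has an independent set of size $\kappa$. The profit of a given menu is computable in polynomial time.
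\end{proof}

Theorem~\ref{thm:main} extends to any larger number of outcomes by adding outcomes that never occur. By Lemma~\ref{lem:base}, it fails at $\varepsilon=0$ unless $\mathrm{P}=\mathrm{NP}$. The same is true of each statement in the next theorem.

\begin{theorem}\label{thm:sp}
Fix $\varepsilon\in(0,1)$. With three outcomes, the following tasks are NP-hard:
\begin{enumerate}[label=\circled{\arabic*}]
\item approximating $\OPT$ within $\max\{n,T\}^{1-\varepsilon}$ on single-parameter problems;
\item approximating $\OPT^{U}$ within $\max\{n,T\}^{1-\varepsilon}$ on single-parameter problems;
\item approximating $\OPT^{U}$ within $T^{1-\varepsilon}$ on problems with $n=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $J$ as above and $k=1$. Use $\mathcal M^{sp}$ for \circled{1} and \circled{2}, and $\mathcal M$ for \circled{3}. In each case, $L:=\max\{n,T\}$ satisfies $J<L\leq3JN$. If the independent set exists, both benchmarks are at least $J/Z$. Otherwise, both are at most $3N^2/Z$. The ratio of these bounds is at least $L/(9N^3)>L^{1-\varepsilon}$.
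\end{proof}

\noindent\textbf{Remark:} The prior of $\mathcal M^{sp}$ is regular. The virtual cost $\theta_t+(\theta_t-\theta_{t+1})\sum_{t'>t}f_{t'}/f_t$ lies in $[\theta_t,2\theta_t)$, so it increases with $\theta_t$. Moreover, the menu in Proposition~\ref{prop:yes} uses only the contracts of Lemma~\ref{lem:range}. Both theorems therefore remain true if contracts must be non-decreasing in output.

\section{Additive Approximation}\label{sec:add}
Expected profits in Section~\ref{sec:opt} are exponentially small, so that section says nothing about additive error. \citet{CMG23} achieve any fixed additive error in polynomial time when the number of outcomes is fixed and rewards and costs are bounded. We show that, already with three outcomes, the running time cannot also be polynomial in the inverse of the error.

\begin{proposition}\label{prop:add}
Computing $\OPT$ is NP-hard for problems with three outcomes, a uniform prior, costs in $[0,1]$ and $n=2$. Unless $\mathrm{P}=\mathrm{NP}$, these problems admit no additive FPTAS.
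\end{proposition}
\begin{proof}In Appendix~\ref{app:add}.\end{proof}

The proof again uses narrow ranges, now formed by tangents to a parabola at equally spaced tilts. Each tangent can be lowered slightly without disturbing the prices at the other tilts. The optimal menu lowers the prices on a minimum vertex cover.

\section{Generalizations}\label{sec:gen}
\subsection{Randomized Menus}
\citet{GSWZ23} show that $\OPT^{R}/\OPT$ can be of order $T$ when $n$ is of order $T$. For the linear contracts behind their example, they ask how the gain from randomization depends on $n$ and $T$ separately. We determine this dependence for general contracts.

\begin{proposition}\label{prop:rand}
Let $n\geq3$ and $T\geq5$. Over three-outcome problems with at most $T$ types, at most $n$ non-null actions per type and $W>0$, the supremum of $\OPT^{R}/\OPT$ lies between $nT/2048$ and $nT$. For single-parameter problems with $n\geq8$ and any number of types, it lies between $n/768$ and $n$.
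\end{proposition}
\begin{proof}In Appendix~\ref{app:gen}.\end{proof}

The lower bounds come from Example~\ref{ex:edge}. The edge type benefits from both $s_1$ and $s_2$, while each vertex type benefits from only one of them. A suitable lottery therefore attracts the edge type alone.

\subsection{Full Rank and Unlimited Liability}
We now allow any finite set of outcomes with non-negative values. A single-parameter problem has \textit{full rank} if the outcome distributions of its actions are linearly independent. \citet{CCLXZ25} show that, with full rank and without LL, a single contract is optimal and can be computed efficiently. They ask whether either condition gives positive results without the other. For computation, neither does.

\begin{proposition}\label{prop:rank}
Fix $\varepsilon\in(0,1)$. In single-parameter problems with unrestricted outcomes, both the optimal menu and the optimal single contract are NP-hard to approximate within $\max\{n,T\}^{1-\varepsilon}$ in each of the following settings: \circled{1} without LL; \circled{2} with LL and full rank.
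\end{proposition}
\begin{proof}In Appendix~\ref{app:gen}.\end{proof}

\section{Conclusion}\label{sec:con}
This paper shows that menu design changes sharply between two and three outcomes. With two, the optimal menu can be computed exactly. With three, contracts acquire ranges that can be set independently, and the worst-case guarantee of linear contracts is essentially the best that an efficient algorithm can offer.

Our bounds leave a factor $T^{\varepsilon}$ between hardness and approximation, and they do not determine the multiplicative ratio for $n\leq2$. The economies behind Theorems~\ref{thm:main} and~\ref{thm:sp} also use type-dependent costs and widely spread priors. With common costs and a uniform prior, linear contracts achieve $O(n\log T)$ \citep{GSW21}. We do not know whether an efficient algorithm can do substantially better in that case.

\appendix
\section*{Appendix}
\section{Proofs in Section \ref{sec:model}}\label{app:model}
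\textbf{Proof of Lemma \ref{lem:base}:} Let $X_a$ be the expected output of action $a$, and let $W_t$ be the largest surplus of type $t$. Then $W=\sum_tf_tW_t$.

\medskip
\noindent\textit{Statement \circled{1}:} The payoff of type $t$ under the linear contract $\alpha$ is convex and piecewise linear in $\alpha$. It rises from $0$ at $\alpha=0$ to $W_t$ at $\alpha=1$, and it has at most $n$ pieces of positive slope. On a piece that starts at $\alpha$ and has slope $X_a$, it rises by at most $(1-\alpha)X_a$. This is the profit from type $t$ under $\alpha$. Linear contracts lose money on no type, so $f_t(1-\alpha)X_a\leq\LIN$. Hence $f_tW_t\leq n\cdot\LIN$, and we sum over $t$.

\medskip
\noindent\textit{Statement \circled{2}:} Let $\Phi$ be the least concave non-decreasing function on $[0,\infty)$ with $\Phi(c_a)\geq X_a$ for all $a$. It has positive slopes $\phi_1>\phi_2>\cdots$ on consecutive intervals $Q_1,Q_2,\dots$ and is flat afterwards. The right end of each interval corresponds to a non-null action. So does the point $(0,\Phi(0))$ if $\Phi(0)>0$.

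Fix a randomized menu and order the types so that $\theta_1<\dots<\theta_T$. Let $e_t$ and $U_t$ be the expected effort and payoff of type $t$. Since types can imitate one another, $e_t$ is non-increasing and $U_t\geq U_{t+1}+(\theta_{t+1}-\theta_t)e_{t+1}$. Also $U_T\geq0$. For $e<e_1$, define $\theta(e):=\max\{\theta_t:e_t>e\}$. The expected payment to type $t$ is then $\theta_te_t+U_t\geq\int_0^{e_t}\theta(e)\,de$. His expected output is at most $\Phi(e_t)$. The expected profit is thus at most
\[
\Phi(0)+\int_0^{e_1}\big(\Phi'(e)-\theta(e)\big)\Pr[\theta\leq\theta(e)]\,de.
\]
Suppose the integrand is positive at $e\in Q_i$, and take $\alpha:=\theta(e)/\phi_i<1$. Under this linear contract, every type $\theta\leq\theta(e)$ weakly prefers the action at the right end of $Q_i$ to all actions with smaller output. His expected output is therefore at least $\phi_i|Q_i|$. This gives $\LIN\geq(\phi_i-\theta(e))|Q_i|\Pr[\theta\leq\theta(e)]$. Each interval thus contributes at most $\LIN$. Taking $\alpha=0$ gives $\Phi(0)\leq\LIN$. At most $n$ of these terms are positive.

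\medskip
\noindent\textit{Statement \circled{3}:} Choose $t$ to maximize $f_tW_t$, and offer $s(x)=x-W_t$. Type $t$ accepts and yields $W_t$. Every other type yields $W_t$ or $0$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Lemma \ref{lem:price}:} Each bracket in \eqref{eq:g} is affine in $y$ and non-increasing in $p$, and its second term vanishes under LL. This proves \circled{1}. The profit under $s$ equals $p$ times the bracket, minus $(1-p)\max\{0,s(0)\}$. The last term lies in $[0,\beta]$, and minimizing over $s$ proves \circled{2}. For \circled{3}, concavity at the points $-1<y'<y$ gives
\[
z\geq g_p(y')\geq-\frac{y-y'}{1+y}\,\sigma+\frac{1+y'}{1+y}\,g_p(y).
\]
Hence $g_p(y)\leq\big[(1+y)z+(y-y')\sigma\big]/(1+y')\leq2z+\sigma y$. \hfill$\square$

\section{Proofs in Section \ref{sec:opt}}\label{app:opt}
\textbf{Proof of Proposition \ref{prop:yes}:} Let $I$ be an independent set of size $\kappa$, and offer $\{s_0\}\cup\{s_v:v\in V\setminus I\}$. This menu satisfies LL and has $\beta=0$. By Lemma~\ref{lem:range} and \eqref{eq:window}, the relative prices satisfy
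\begin{equation}\label{eq:prices}
\rho=1\ \text{ on track }0,\qquad 0<\rho\leq\delta\ \text{ on tracks }v\in V\setminus I,\qquad \rho>2\ \text{ on tracks }v\in I.
\end{equation}
Moreover $g(-1)=-1$, so a wasteful action gives its owner the payoff $1$ and the principal the profit $-1$. By \eqref{eq:foreign}, foreign actions give payoffs of at most $3\delta<1$.

A vertex type in $I$ therefore takes rung $k$ on track $0$, and yields $1$. Every other vertex type has a ladder on a track in $V\setminus I$. So does every edge type, because $I$ is independent. Such a type can obtain at least $2-\delta>1$, so he takes a rung on such a track and yields a positive profit. Each idle type takes his wasteful action and yields $-1$. Type $0$ yields $0$. Each block thus yields at least $\kappa-(\kappa-1)=1$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:no}:} Fix a menu with $\Pi>0$. For a given type, write $U\geq0$ for his payoff and $\pi$ for the profit he yields. Their sum is the surplus of his action, or zero if he rejects. Every type $t\geq1$ has surplus at most $2$, so
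\begin{equation}\label{eq:cap}
\pi\leq2-U\leq2.
\end{equation}
Type $0$ has surplus at most $0$ and payoff at least $\beta/\lambda_0$, so he yields at most $-\beta/\lambda_0$. Thus $\Pi>0$ implies $\beta\leq2JN\lambda_0$. Since $\lambda_0=\delta u\lambda_1$ and $u\leq1/B\leq1/(4JN)$, we obtain
\begin{equation}\label{eq:beta}
2\beta\leq\delta\lambda_t\qquad\text{for all }t\geq1.
\end{equation}

Call a rung \textit{affordable} if its relative price is at most $3$. Every type $t\geq1$ satisfies the following three properties.
\begin{enumerate}[label=(P\arabic*)]
\item If his own rung $i$ has relative price $\rho$, then $U\geq\frac ik(2-\rho)$.
\item If he takes that rung, then $\pi\leq\frac ik\rho$ and the rung is affordable.
\item If he takes none of his own rungs, then $\pi\leq2\delta-U$.
\end{enumerate}
Property (P1) and the first part of (P2) follow from Lemma~\ref{lem:price}~\circled{2}. The same lemma and \eqref{eq:beta} show that a chosen rung satisfies $0\leq U\leq\frac ik(2-\rho)+\delta$. Hence $\rho\leq2+k\delta\leq3$. Property (P3) holds because all his other options have surplus at most $2\delta$, by \eqref{eq:foreign}.

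Now fix a block $j$. Let $t_j$ be its first type that is not a vertex type, which exists because $\kappa\geq2$. Define
\[
\sigma:=\max\{0,\,-g_{\lambda_{t_j}}(-1)\}.
\]
By \eqref{eq:scale}, the rungs of the vertex types in the block have scale at most $\lambda_{t_j}$. The wasteful actions in the block have scale at least $\lambda_{t_j}$. Lemma~\ref{lem:price}~\circled{1} and \circled{2} then give
\begin{align}
g_p(-1)&\geq-\sigma&&\text{at the scale $p$ of every rung of a vertex type in block $j$},\label{eq:sig1}\\
U&\geq\sigma&&\text{for every edge type and idle type in block $j$}.\label{eq:sig2}
\end{align}

\begin{claim}\label{cl:count}
Take $A\subseteq V$ and $\xi\geq0$. Suppose that, in block $j$, the vertex types in $A$ yield at most $\xi+\sigma$ each. Suppose the idle types and the edge types with both endpoints in $A$ yield at most $\xi-\sigma$ each, and all other types yield at most $\xi$ each. Then the block yields at most $N\xi$.
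\end{claim}
\begin{proof}
Deleting one endpoint of each edge inside $A$ leaves an independent set. Hence $|A|-e(A)\leq\kappa-1$. The block yields at most $N\xi+\sigma\big(|A|-e(A)-\kappa+1\big)\leq N\xi$.
\end{proof}

For each track $v\in\{0,\dots,\nu\}$, let $j(v)$ be the first block in which some type owns an affordable rung on track $v$. Set $j(v)=\infty$ if there is no such block. Call block $j$ \textit{critical} if $j=j(v)$ for some $v$. There are at most $\nu+1\leq N$ critical blocks. We bound the profit of block $j$ in two cases.

\medskip
\noindent\textbf{Case 1:} Block $j$ is not critical. We apply Claim~\ref{cl:count} with $A:=\{v\in V:j(v)>j\}$ and $\xi:=6\delta$.

Take $v\in V\setminus A$. Then $j(v)<j$, so an earlier block has an affordable rung on track $v$. Let $p'$ and $\tau'$ be its scale and threshold. By \eqref{eq:tau} and \eqref{eq:scale}, each rung of block $j$ on this track has $p\geq p'$ and $\tau\geq B\tau'$. Hence
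\[
g_p(\eta_v)\leq g_{p'}(\eta_v)\leq3\tau'\leq3\delta\tau.
\]
By (P1) with $i=k$, every type in the block with a ladder on track $v$ has $U\geq2-3\delta$. By \eqref{eq:cap}, he yields at most $3\delta$. This covers the vertex types outside $A$ and the edge types with an endpoint outside $A$.

An idle type, or an edge type with both endpoints in $A$, owns no affordable rung. By (P2), (P3) and \eqref{eq:sig2}, he yields at most $2\delta-\sigma$.

Finally, take a vertex type $v\in A$. If he takes none of his own rungs, he yields at most $2\delta$. Otherwise, he takes an affordable rung on track $0$, with scale $p$ and tilt $y$. Then $j(0)\leq j$, and so $j(0)<j$. An earlier block thus has an affordable rung on track $0$, with scale $p'\leq p$ and tilt $y'\leq\delta y$. On this track, tilts equal thresholds, so
\[
g_p(y')\leq g_{p'}(y')\leq3y'\leq3\delta y.
\]
Lemma~\ref{lem:price}~\circled{3} and \eqref{eq:sig1} give $g_p(y)\leq(\sigma+6\delta)y$. By (P2), the type yields at most $\sigma+6\delta$.

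By Claim~\ref{cl:count}, the block yields at most $6\delta N$.

\medskip
\noindent\textbf{Case 2:} Block $j$ is critical. By \eqref{eq:cap}, it yields at most $2N$. We now assume LL and improve this bound. Under LL, $g_p=g$ does not depend on $p$.

We first bound the profit from a type who takes his own rung $i$, with relative price $\rho\leq3$. If $i=1$, then (P2) gives $\pi\leq3/k$. If $i\geq2$, let $\rho^-$ be the relative price of rung $i-1$ of the same ladder, whose threshold is $B$ times as large. By (P1),
\[
\pi=\frac{2i}{k}-U\leq\frac2k+\frac{i-1}{k}\,\rho^-.
\]
On a track $v\geq1$, the two rungs have the same tilt, so $\rho^-=\delta\rho\leq3\delta$. On track $0$, let $y$ be the tilt of rung $i-1$. Rung $i$ has tilt $\delta y$ and satisfies $g(\delta y)\leq3\delta y$. Lemma~\ref{lem:price}~\circled{3} and \eqref{eq:sig1} then give $\rho^-\leq\sigma+6\delta$. Since $6\delta\leq1/k$, we conclude that
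\begin{equation}\label{eq:ladder}
\pi\leq3/k\ \text{ on tracks }v\geq1,\qquad \pi\leq\sigma+3/k\ \text{ on track }0.
\end{equation}

Let $A$ be the set of $v\in V$ such that no edge type of block $j$ owns an affordable rung on track $v$. Let $\xi:=3/k$. If $v\notin A$, such an affordable rung exists. By \eqref{eq:tau}, rung $k$ of the vertex type of $v$ on track $v$ has a threshold at least $B$ times as large, and it has the same tilt. Its relative price is thus at most $3\delta$. By (P1) and \eqref{eq:cap}, this vertex type yields at most $3\delta\leq\xi$.

Idle types and edge types with both endpoints in $A$ yield at most $2\delta-\sigma$, as in Case~1. By \eqref{eq:ladder} and (P3), the other edge types yield at most $\xi$, and the vertex types in $A$ yield at most $\xi+\sigma$. By Claim~\ref{cl:count}, the block yields at most $3N/k$.

\medskip
It remains to add up. Type $0$ yields at most $0$. The non-critical blocks together yield at most $6\delta NJ\leq1/k$. Therefore $\Pi\leq2N^2+1/k\leq3N^2$ for every menu, and $\Pi\leq3N^2/k+1/k\leq4N^2/k$ under LL. \hfill$\square$

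\section{Proofs in Section \ref{sec:add}}\label{app:add}
\textbf{Proof of Proposition \ref{prop:add}:} Take a graph with vertices $\{1,\dots,\nu\}$ and edges $E$. Let $m$ be the size of its minimum vertex cover, which is NP-hard to compute \citep{Karp72}. Payoffs are not normalized in this proof. Define
\[
y_v:=\frac{v}{3\nu},\qquad P_v:=1-y_v^2\in[\tfrac89,1],\qquad p_v:=\frac1{2P_v},\qquad h:=\frac1{9\nu^2}.
\]
There are $T=2\nu+|E|$ equally likely types. The type of vertex $v$ has the action $(p_v,y_v,\frac12)$. The type of an edge has the action $(p_v,y_v,\frac{1-h}2)$ for each of its two endpoints $v$. The other $\nu$ types have only the null action. Since $\frac12\leq p_v\leq\frac9{16}$, all costs lie in $[0,1]$. We show that
\begin{equation}\label{eq:vc}
2T\cdot\OPT=\nu+(1-h)|E|-hm.
\end{equation}
Any estimate of $\OPT$ with additive error below $h/(4T)$ then determines $m$, which proves both assertions.

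\medskip
\noindent\textit{Lower bound:} Let $C$ be a minimum vertex cover. For each $v$, offer the contract \eqref{eq:contract} of the affine function
\[
\tilde\ell_v(y):=1-y^2+(y-y_v)^2-hP_v\mathbf 1_{\{v\in C\}}.
\]
It satisfies LL, because $\tilde\ell_v(1)\leq(1-y_v)^2\leq1$ and $\tilde\ell_v(-1)\leq(1+y_v)^2\leq2$. For $v'\neq v$, we have $(y_v-y_{v'})^2\geq h$, and so $\tilde\ell_{v'}(y_v)\geq P_v$. The price $p_vg(y_v)$ is therefore $\frac{1-h}2$ for $v\in C$ and $\frac12$ otherwise. Each vertex type takes his action. Each edge type takes an action at an endpoint in $C$. The resulting profit matches \eqref{eq:vc}.

\medskip
\noindent\textit{Upper bound:} Take any LL menu, and let $C:=\{v:p_vg(y_v)\leq\frac{1-h}2+\beta\}$. By Lemma~\ref{lem:price}~\circled{2}, a vertex type in $C$ yields at most $\frac{1-h}2+\beta$. Any other vertex type yields at most his surplus $\frac12$. Let $d$ be the number of edges with no endpoint in $C$. Their types get negative payoffs from both non-null actions, and so yield at most $0$. Every other edge type yields at most $\frac{1-h}2$. Each of the remaining $\nu$ types yields $-\beta$. Since $|C|\leq\nu$ and $h\leq\frac12$, the expected profit multiplied by $2T$ is at most
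\[
\nu-h|C|+(1-h)(|E|-d)\leq\nu+(1-h)|E|-h(|C|+d).
\]
Adding one endpoint of each uncovered edge to $C$ gives a vertex cover, so $|C|+d\geq m$. \hfill$\square$

\section{Proofs in Section \ref{sec:gen}}\label{app:gen}
\textbf{Proof of Proposition \ref{prop:rand}:} The upper bounds follow from Lemma~\ref{lem:base} and $\LIN\leq\OPT$. For the lower bounds, take $\mathcal M$ or $\mathcal M^{sp}$ for Example~\ref{ex:edge}. By Proposition~\ref{prop:no} with $N=4$, every deterministic LL menu has $\Pi\leq\min\{48,\,64/k\}$.

Consider the randomized menu with two options. The first is $s_0$. The second is a lottery that gives $s_1$ and $s_2$ with probability $3/8$ each, and the zero contract otherwise. We use Lemma~\ref{lem:range}, \eqref{eq:window} and \eqref{eq:foreign} to evaluate each contract.

Under $s_0$, every type $t\geq1$ obtains the payoff $1$. A vertex type then yields $1$, and an idle type yields $-1$. Under $s_v$ with $v\in\{1,2\}$, relative prices lie in $(0,\delta]$ on track $v$ and exceed $2$ on the other tracks. Wasteful and foreign actions give payoffs of at most $3\delta$. Under the zero contract, both parties get zero.

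The lottery therefore gives a vertex type at most $\frac38(2+3\delta)<1$, and an idle type at most $3\delta<1$. These types choose $s_0$. It gives the edge type at least $\frac34(2-\delta)>1$. He chooses the lottery and yields a non-negative profit. Type $0$ yields $0$. Each block yields at least $2-1=1$, and so $\Pi\geq J$.

In $\mathcal M$, take $k=\lfloor(n-1)/2\rfloor\geq n/4$ and $J=\lfloor(T-1)/4\rfloor\geq T/8$. The ratio is at least $Jk/64\geq nT/2048$. In $\mathcal M^{sp}$ with $k=1$, there are $8J$ non-null actions. With $J=\lfloor n/8\rfloor\geq n/16$, the ratio is at least $J/48\geq n/768$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:rank}:} We modify $\mathcal M^{sp}$, with $J$ and $k=1$ as in the proof of Theorem~\ref{thm:sp}. By the calculation in that proof, it suffices to establish two facts in each setting. If the independent set exists, a single LL contract has $\Pi\geq J$. Otherwise, every admissible menu has $\Pi\leq3N^2$.

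\medskip
\noindent\textit{Setting \circled{1}:} Add outcomes $o_1,\dots,o_\nu$, each worth $1$. A rung on track $v\geq1$ keeps its scale $p$ and its owner's surplus $w$. It now yields $o_v$ with probability $p$, and outcome $0$ otherwise. Its owner's cost is $p-w\geq p/2$, so \eqref{eq:scale} still holds. So does \eqref{eq:foreign}, for every contract with $s(0)=0$ and payments in $[0,3]$. On track $v$, replace $g_p(\eta_v)$ by
\[
g_p^{v}:=\min_{s\in S}\Big[1-s(o_v)+\frac{1-p}{p}\max\{0,-s(0)\}\Big].
\]
This quantity is non-increasing in $p$, is independent of $p$ under LL, and satisfies Lemma~\ref{lem:price}~\circled{2}. The proof of Proposition~\ref{prop:no} uses no other property of $g_p(\eta_v)$. Track $0$ and the wasteful actions are unchanged. That proposition therefore still holds.

If $I$ is an independent set of size $\kappa$, extend $s_0$ by setting $s(o_v)=0$ for $v\in I$ and $s(o_v)=1-u\Lambda^{v}$ for $v\in V\setminus I$. By \eqref{eq:window}, this single LL contract satisfies \eqref{eq:prices}. It also has $g(-1)=-1$. The proof of Proposition~\ref{prop:yes} then gives $\Pi\geq J$.

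\medskip
\noindent\textit{Setting \circled{2}:} Starting from the economy just built, split outcome $0$ into $n+1$ worthless outcomes. There is one for each action, including the null action. Conditional on a worthless outcome, an action yields its own with probability $2/(n+2)$ and each other one with probability $1/(n+2)$. The matrix of these conditional probabilities is a positive multiple of the identity plus the all-ones matrix, so it is invertible. Every action has $p<1$, and hence the technology has full rank.

The contract above, paying zero on all worthless outcomes, earns the same profit as before. Now take any LL menu. Define the schedules by omitting the terms in $s(0)$, and let $\beta$ be the largest expected payment for the null action. No action reaches a worthless outcome with more than twice the probability that the null action does. The expected payment that an action collects from worthless outcomes therefore lies in $[0,2\beta]$. Thus Lemma~\ref{lem:price}~\circled{2} holds with $2\beta$ in place of $\beta$. Type $0$ still yields at most $-\beta/\lambda_0$, so $\Pi>0$ still implies \eqref{eq:beta}. That inequality bounds $2\beta$ by $\delta\lambda_t$, which gives (P1)--(P3). The rest of the proof of Proposition~\ref{prop:no} applies without change. \hfill$\square$

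\end{document}
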